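# A short proof of Merker's removable singularity theorems for CR functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M\subset\mathbb C^n$ be a generic submanifold of class $C^{2,\alpha}$, $0<\alpha<1$, of CR dimension $p\ge1$ and codimension $q\ge1$. CR functions are assumed continuous. A *wedge* at $z_0\in M$ is a set $U+C$. Its *base* $U$ is an open neighbourhood of $z_0$ in $M$, and $C$ is a truncated open convex cone in a complement of $T_{z_0}M$ (a ball is allowed).

For closed $E\subset M$, call $z_0$ *$E$-removable* if there is a wedge $W$ at $z_0$ such that every $f\in CR(M\setminus E)$ extends holomorphically to $W$ and continuously to $W\cup(M\setminus E)$. Submanifolds of $M$ are embedded. After shrinking $M$ we may take them closed.

We give a new proof of the two main theorems of Merker [Me], under their original hypotheses.

**Theorem 1.** *Let $M$ be minimal at every point. Let $N\subset M$ be a $C^1$ submanifold of codimension at least $3$ with $T_zN\not\supset T_z^cM$ for all $z\in N$. Then every point of $N$ is $N$-removable.*

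**Theorem 2.** *The same holds if $p\ge2$ and $N$ is connected of codimension $2$, unless $N$ is a CR manifold of CR dimension $p-1$.*

The further Theorems 3–5 of [Me] are not treated here.

### Previous work

For hypersurfaces the subject goes back to Jöricke [J] and Chirka–Stout [CS]. Merker's proof uses:

- the theory of the defect of an analytic disc;
- Tumanov's lemma on normal deformations and his sharp regularity theorem for Bishop's equation;
- two overlapping wedges, followed by the removal of a residual singular set;
- for Theorem 2, a separate argument at generic points, based on an adaptation of the Baouendi–Treves approximation theorem.

Merker and Porten [MP1] extended this scheme to globally minimal manifolds, for $N$ of class $C^2$ and without the condition on tangent spaces. Dinh and Sarkis [DS] removed closed sets of zero $(\dim M-2)$-dimensional measure, assuming more smoothness and a Levi cone with nonempty interior. Merker and Porten [MP2] dropped those two assumptions by adding Globevnik's deformations of discs. See also the survey [MP3]. I know of no simpler proof of the full statements than those in these papers.

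### What is new

Only the proof is new. It uses none of the tools listed above.

1. There is a single family of discs, a small perturbation of the linear family $a+(1-\zeta)b+\psi(\zeta)t$. All rank conditions are read off from this formula, and only $C^1$ dependence on parameters is needed.
2. A two-constants estimate (Lemma 2) continues functions along the discs that hit $N$. So no singular set ever appears in the wedge.
3. Generic points need no separate method. One imposes a single equation on the same family.

From [Me] I keep the ideas of pushing $M$ into a wedge and of sliding round discs through a gap in the singular set. Deforming a disc normally along an arc is Tumanov's idea [T3]. Lemma 2 is a classical Hartogs-type argument, in the spirit of Hanges–Treves propagation [HT].

### Results used

Besides Privalov's theorem that harmonic conjugation is bounded on Hölder spaces, we use three standard facts. They concern CR functions without singularities, and [Me] uses them too. Extensions here are holomorphic and continuous up to the base.

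**(T)** *Tumanov's theorem* [T1, T2; MP3, Part V]. If $M$ is minimal at $z$ and $V$ is a neighbourhood of $z$ in $M$, then all $f\in CR(V)$ extend to one wedge at $z$.

**(E)** *Edge of the wedge* [AH, A]. Given finitely many wedges $U+C_j$ at $z$ and a vector $\eta$ in the convex hull of their cones, there is a wedge at $z$ whose cone contains $\eta$, such that every $f\in CR(U)$ extending to all the $U+C_j$ extends to it.

**(U)** *Uniqueness* [P]. The extension of a function to a wedge is determined by its values on a dense open subset of the base.

### Reduction to a local statement

**Proposition.** *Let $N\subset M$ be a $C^1$ submanifold of codimension $2$, let $E\subset N$ be closed, and let $M$ be minimal at every point of $M\setminus E$. Let $z_0\in N$ satisfy $T_{z_0}N\not\supset T^c_{z_0}M$. Then $z_0$ is $E$-removable in each of these cases:*

**(A)** *$z_0$ is an accumulation point of $E$-removable points of $N$;*

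**(B)** *$E=N$ and $N$ is generic at $z_0$.*

*Proof of Theorem 1.* Rename the given manifold $E$, and work near one of its points. Keep two of its defining functions, including one whose differential does not vanish on $T^cM$. They define a manifold $N\supset E$ as in the Proposition. The points of $N\setminus E$ are dense in $N$ and are $E$-removable by (T). Apply (A). ∎

*Proof of Theorem 2.* At each point, $T_zN\cap iT_zN$ has complex dimension $p-1$ or $p-2$. By hypothesis the value $p-2$ occurs, so $N$ is generic somewhere. The set of $N$-removable points of $N$ is open by definition, closed by (A), and nonempty by (B). Hence it is all of $N$. ∎

## 2. Analytic continuation along discs

Let $\Delta$ be the unit disc. A *disc* is a continuous map $A:\overline\Delta\to\mathbb C^n$, holomorphic in $\Delta$. In this section $\mathbb C^n$ carries the maximum norm.

Let $\mathcal O\to\mathbb C^n$ be the space of germs of holomorphic functions. A *lift* of a map $A$ into $\mathbb C^n$ is a continuous map $\tilde A$ into $\mathcal O$ lying over $A$. Two lifts on a connected set coincide if they agree at one point. A lift of the identity map of an open set is a holomorphic function.

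For a germ $\gamma$, let $R(\gamma)\in(0,\infty]$ be the radius of the largest polydisc in which its Taylor series converges. The function $R$ is continuous on $\mathcal O$. We need two facts.

**(i)** If $|A'-A|<R(\tilde A)$ pointwise, then re-expanding the series $\tilde A(\zeta)$ at $A'(\zeta)$ gives a lift of $A'$. It depends continuously on $A'$.

**(ii)** If $A$ is holomorphic, then $-\log R(\tilde A)$ is subharmonic or identically $-\infty$. Indeed, locally $\tilde A(\zeta)$ is the germ of one function $G$, and
$$-\log R(\tilde A(\zeta))=\limsup_{|J|\to\infty}\frac1{|J|}\log\frac{|\partial^JG(A(\zeta))|}{J!}.$$
The terms are subharmonic and locally uniformly bounded above, so Fatou's lemma gives the submean inequality.

Fix a holomorphic function $F$ on an open set $\omega\subset\mathbb C^n$. Call a disc $A$ with $A(\partial\Delta)\subset\omega$ *filled* if it has a lift on $\overline\Delta$ given by $F$ on $\partial\Delta$.

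**Lemma 1 (continuity principle).** *In a continuous path of discs with boundaries in $\omega$, if one disc is filled then all are.*

*Proof.* The boundaries stay at distance at least some $c>0$ from $\mathbb C^n\setminus\omega$. For a filled disc of the path, $R\ge c$ on $\partial\Delta$, hence on $\overline\Delta$ by (ii). By (i), every disc at distance less than $c$ from it is filled. Finitely many such steps cover the path. ∎

Now let $s\mapsto A_s$ be a $C^1$ map from an open set $S\subset\mathbb R^k$ to the space of discs with the uniform norm. Assume that:

- $s\mapsto A_s(\zeta)$ is a submersion for every $\zeta\in\Delta$;
- $A_s(\overline D)\subset\omega$ for all $s$, where $D$ is the intersection of $\Delta$ with a small disc centred at $i$.

Call $s$ *regular* if $A_s|_\Delta$ has a lift $\tilde A_s$ given by $F$ on $D$. If $A_s$ is filled, then $s$ is regular, with the same lift.

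**Lemma 2.** *(a) $\tilde A_s(\zeta)$ is jointly continuous in regular $s$ and $\zeta\in\Delta$.*

*(b) If $s_*\in S$ is the vertex of a nonempty truncated open cone of regular parameters, then $s_*$ is regular.*

*Proof.* (a) Apply (i) on a closed disc $|\zeta|\le r<1$ that meets $D$, and use uniqueness of lifts.

(b) Take a ray $s_\lambda=s_*+\lambda u$ in the cone. For small $\lambda>0$, a ball about $s_\lambda$ of radius proportional to $\lambda$ consists of regular parameters. Fix $r'<r<1$ so close to $1$ that the circles of these radii meet $D$.

Let $|\zeta|=r$. By the inverse function theorem, $s\mapsto A_s(\zeta)$ has a continuous right inverse on the polydisc of radius $c\lambda$ about $A_{s_\lambda}(\zeta)$. It takes values in that ball and sends the centre to $s_\lambda$. Here $c>0$ is independent of $\zeta$ and $\lambda$. Composing with $s\mapsto\tilde A_s(\zeta)$ gives, by (a), a holomorphic function on the polydisc. Hence $R(\tilde A_{s_\lambda})\ge c\lambda$ on $|\zeta|=r$.

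On a closed arc of this circle inside $D$ we have $R(\tilde A_{s_\lambda})\ge c$, after decreasing $c$. Let $m>0$ be the minimum over $|\zeta|\le r'$ of the harmonic measure of that arc. By (ii),
$$R(\tilde A_{s_\lambda}(\zeta))\ge c\lambda^{1-m}\qquad(|\zeta|\le r').$$
But $|A_{s_*}-A_{s_\lambda}|=O(\lambda)$. So for small $\lambda$, (i) gives a lift of $A_{s_*}$ on $|\zeta|\le r'$, equal to $F$ at the points of $D$. These lifts are compatible as $r'\to1$. ∎

## 3. Proof of the Proposition

Take $z_0=0$ and linear coordinates $(w,x+iy)\in\mathbb C^p\times\mathbb C^q$ with $T:=T_0M=\{y=0\}$. Write points as $X+iy$ with $X=(w,x)\in T$, and put $\pi(X+iy)=X$. Near $0$, $M$ is a graph $y=h(X)$ over an open set $V\subset T$, with $h(0)=0$ and $dh(0)=0$. We regard $N$ and $E$ as subsets of $V$. Every wedge at a point of this graph contains one of the form
$$W(U,C)=\{X+ih(X)+iy:\ X\in U,\ y\in C\},\qquad C\subset\mathbb R^q,$$
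and we use only these.

Write $N=\{\sigma=\rho=0\}$ with $C^1$ functions having independent differentials, and with $d\sigma(0)\ne0$ on $T_0^cM=\mathbb C^p$. Every real linear form on $T$ is the imaginary part of a complex linear form. So we may choose the coordinate $w_1$ such that $d\sigma(0)=\operatorname{Im}w_1$.

Let $e_1,\dots,e_p$ be the standard basis of $\mathbb C^p$. Replacing $\rho$ by a combination of $\rho$ and $\sigma$, we arrange that
$$\ell:=d\rho(0)=\langle\,\cdot\,,e\rangle,\qquad e\in T,\quad |e|=1,\quad e\perp ie_1 .$$
In case (B), genericity means that the two complex linear forms are independent on $\mathbb C^p$. We then take $\ell=\operatorname{Im}w_2$.

Fix $f\in CR(M\setminus E)$. None of the choices below depends on $f$.

### Step 1. Pushing $M$ into the known wedges

Call $W(U,C)$ *good* if all CR functions on $M\setminus E$ extend holomorphically to it, continuously up to $U\setminus E$. The intersection of two good wedges is empty or is the wedge $W(U\cap U',C\cap C')$. By (U), the extensions of $f$ define one holomorphic function $F$ on the union $\omega$ of all good wedges.

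In case (A), choose good wedges with pairwise disjoint bases around a sequence of points of $N$ tending to $0$. In case (B), choose none. Let $\Omega$ be the union of these bases and $V\setminus E$. Complete them to a cover of $\Omega$ by bases of good wedges, using (T), with the added bases contained in $V\setminus E$.

Take a subordinate locally finite smooth partition of unity $(\varphi_j)$ on $\Omega$ with compact supports. Choose $\eta_j$ in the corresponding cones, and put $\eta=\sum\varphi_j\eta_j$.

Each $X\in\Omega$ lies in the base of a good wedge whose cone contains $\eta(X)$. For $X\notin E$ this is (E). For $X\in E$ it holds because only one member of the cover contains $X$. Thus, locally on $\Omega$, the points $X+i(h+\lambda\eta)(X)$ lie in a single good wedge for all small $\lambda>0$.

Put $\nu=(\sum c_j\varphi_j)\eta$ with sufficiently small constants $c_j>0$. Then $\nu$, extended by zero, is of class $C^3$ on $V$, and
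$$X+i(h+\lambda\nu)(X)\in\omega\qquad(X\in\Omega,\ 0<\lambda\le2),\tag{1}$$
$$F\big(X+i(h+\lambda\nu)(X)\big)\to f(X)\quad\text{as }\lambda\downarrow0,\text{ locally uniformly on }V\setminus E.\tag{2}$$

Let $B=\{X\in T:|X|\le10\}$. By dilating $\mathbb C^n$, rescaling $\sigma$ and $\rho$, and multiplying $\nu$ by a small constant, we make $B\subset V$ and make
$$\delta=\|h\|_{C^{2,\alpha}(B)}+\|\nu\|_{C^{2,\alpha}(B)}+\|\sigma-\operatorname{Im}w_1\|_{C^1(B)}+\|\rho-\ell\|_{C^1(B)}$$
as small as we wish. In particular $K=\{X\in B:\operatorname{Im}w_1\le-\frac12\}$ misses $N$.

Fix, independently of $\delta$, a smooth $\kappa:T\to[0,1]$ equal to $1$ on $K$ and to $0$ near $0$. Put
$$H_\varepsilon=h+(\kappa+\varepsilon)\nu .$$
Then $H_0=h$ near $0$. By (1), the graphs of the $H_\varepsilon$ over $K$, for $0\le\varepsilon\le1$, form a compact subset of $\omega$.

### Step 2. The discs

Let $\mathcal B$ be the Banach space of discs of class $C^{1,\alpha/2}(\overline\Delta)$. For a real or $\mathbb R^q$-valued function $g$ on $\partial\Delta$, let $\Gamma g$ be the holomorphic function with $\operatorname{Im}\Gamma g=g$ on $\partial\Delta$ and $\operatorname{Re}\Gamma g(1)=0$. By Privalov's theorem, $\Gamma$ is bounded in the $C^{1,\alpha/2}$ norm.

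Fix, independently of $\delta$, a smooth $\chi\ge0$ on $\partial\Delta$, supported in $\{\operatorname{Im}\zeta>0.9\}$, with $\chi(i)>0$. Put $\psi=\Gamma\chi$ and $P=\operatorname{Im}\psi$. Then $\psi(1)=0$, and the Poisson formula gives
$$P(\zeta)\ge c(1-|\zeta|),\qquad c>0.\tag{3}$$
With $\zeta=re^{i\theta}$, it follows that $\partial_\theta\psi=-\partial_rP>0$ on the closed lower half-circle. Hence $\psi(-1)$ is real and nonzero.

For $a\in T$, $b\in\mathbb C^p$, $t\in\mathbb R^q$ and $s=(a,b,t,\varepsilon)$, put
$$L_s(\zeta)=a+\big((1-\zeta)b,\ \psi(\zeta)t\big).$$
For $|a|<6$, $\sup|L_s-a|<3$ and $|\varepsilon|<1$, solve Bishop's equation
$$A_s=L_s+\big(0,\ \Gamma(H_\varepsilon\circ\pi A_s)\big).$$
On the unit ball of $\mathcal B$ about $L_s$, the last term is a $C^1$ function of $(A_s,\varepsilon)$, because $H_\varepsilon\in C^{2,\alpha}$ and $\alpha/2<\alpha$. This term and its derivative are $O(\delta)$. The contraction principle therefore gives a $C^1$ solution $s\mapsto A_s\in\mathcal B$, with
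$$\|A_s-L_s\|_{\mathcal B}+\|\partial_s(A_s-L_s)\|_{\mathcal B}=O(\delta).\tag{4}$$
Write $X_s=\pi A_s$. Then $X_s(1)=a$, the disc is constant when $b=0$ and $t=0$, and
$$A_s=X_s+iH_\varepsilon(X_s)+i\chi t\qquad\text{on }\partial\Delta.\tag{5}$$

Let $Q$ be a small ball about $(a,b,t)=(0,e_1,0)$. Let $Q'$ be the tube swept out by $Q$ under the translations $a\mapsto a+\lambda e$, $|\lambda|\le5$. We choose first $Q$ and then $\delta$ small.

On the axis of $Q'$ we have $\operatorname{Im}w_1(L_s(e^{i\theta}))=-\sin\theta$. So for $(a,b,t)\in Q'$ we have $X_s(\operatorname{supp}\chi)\subset K$, and $\sigma\circ X_s$ has exactly two zeros $\zeta_\pm(s)$ on $\partial\Delta$. They are simple and close to $\pm1$. Define the $C^1$ functions
$$\rho_\pm(s)=\rho\big(X_s(\zeta_\pm(s))\big).$$
The curve $X_s(\partial\Delta)$ meets $N$ exactly when $\rho_+\rho_-=0$. Moreover,
$$\rho_+\approx\ell(a),\qquad \rho_-\approx\ell\big(a+(2b,\psi(-1)t)\big),\tag{6}$$
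with errors as small as we wish in $C^1$. By (4) and continuity, it suffices to check values and first derivatives on the axis, with $L_s,\operatorname{Im}w_1,\ell$ in place of $A_s,\sigma,\rho$. There $\zeta_\pm=\pm1$, and the motion of $\zeta_\pm$ contributes nothing because $\ell(\partial_\theta L_s(\pm1))=\ell(\mp ie_1)=0$.

By (5) and the last sentence of Step 1, there is $t_*>0$ such that
$$A_s(\operatorname{supp}\chi)\subset\omega\qquad\text{for }(a,b,t)\in Q',\ |t|<t_*,\ 0\le\varepsilon<1.\tag{7}$$
If in addition $\varepsilon>0$ and $X_s(\partial\Delta)\subset\Omega$, then $A_s(\partial\Delta)\subset\omega$ by (1). When $t=0$, this last conclusion holds outside $Q'$ too.

**Claim 1.** *If $(a,b,t)\in Q$, $|t|<t_*$, $\varepsilon>0$ and $\rho_+\rho_->0$, then $A_s$ is filled.*

*Proof.* Move $a$ linearly to $a\pm5e$, using the common sign of $\rho_\pm$. By (6) both $|\rho_\pm|$ increase, so the boundary never meets $N$. At the new value of $a$ we have $|\ell(a)|>4.5$, so every disc of the family with this $a$ has $|\rho\circ X_s|>1$. Now shrink $t$ to $0$, and then $b$ to $0$. This path of discs has boundaries in $\omega$ and ends at a constant disc. Apply Lemma 1. ∎

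### Step 3. Choice of a central disc

From now on $(a,b,t)\in Q$ and $|t|<t_*$. **In case (B) we also impose the equation $\rho_+=\rho_-$.** In that case $\rho_--\rho_+\approx2\operatorname{Im}b_2$ by (6), and its value at $(0,e_1,0,0)$ tends to $0$ with $\delta$. So the equation determines $\operatorname{Im}b_2$ as a $C^1$ function, with small gradient, of the other parameters near their central values.

Let $\beta$ denote the real coordinates of $b$ that remain free, which is all of them in case (A). Write $s=(a,\beta,t,\varepsilon)$. In both cases $\partial_{(a,t)}A_s$ is close in $\mathcal B$ to $(\dot a,\dot t)\mapsto\dot a+(0,\psi\dot t)$.

For $\zeta\in\Delta$, define $\tau_s(\zeta)\in\mathbb R^q$ by
$$A_s(\zeta)=X_s(\zeta)+iH_\varepsilon(X_s(\zeta))+iP(\zeta)\tau_s(\zeta).\tag{8}$$
Then $\tau_s=t+g_s/P$, where $g_s=y(A_s-L_s)-H_\varepsilon\circ X_s$ vanishes on $\partial\Delta$. The map $s\mapsto g_s\in C^1(\overline\Delta)$ is $C^1$, with derivative $O(\delta)$ by (4). So by (3), uniformly in $\zeta\in\Delta$,
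$$\partial_{(a,t)}\big(X_s(\zeta),\tau_s(\zeta)\big)\ \text{ is close to }\ (\dot a,\dot t)\mapsto\big(\dot a+(0,\operatorname{Re}\psi(\zeta)\,\dot t),\ \dot t\big).\tag{9}$$
This derivative is therefore invertible. In particular, $s\mapsto A_s(\zeta)$ is a submersion for every $\zeta\in\Delta$.

Since $\partial_rP(1)<0$, l'Hôpital's rule shows that $\tau_s(r)$ and $\partial_s\tau_s(r)$ extend, continuously in $(s,r)$, to the endpoint $r=1$ of the real radius. Thus (9) holds there too.

Suppose $a=0$ and $\varepsilon=0$. By (9), $(\beta,\tau_s(1))$ are local coordinates on this set of parameters. Differentiate (8) radially at $1$, using $dH_0(0)=0$ and the Cauchy–Riemann equations. This gives the tangent vector
$$v(s):=\partial_\theta X_s(1)=\big(-ib,\ -\partial_rP(1)\,\tau_s(1)\big).$$
Hence $\Phi=(\sigma,\rho)$ satisfies
$$d\Phi(0)\,v(s)=\big(-\operatorname{Re}b_1,\ \ell(v(s))\big).\tag{10}$$
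Here $\ell(v(s))$ is a nonzero linear function of $(\beta,\tau_s(1))$ that does not involve $\operatorname{Re}b_1$. In case (A) this follows from $\ell\neq0$ and $\ell(ie_1)=0$. In case (B) the function is $-\operatorname{Re}b_2$.

We can therefore fix $s_0=(0,\beta_0,t_0,0)$ such that
$$\tau_0:=\tau_{s_0}(1)\ne0,\qquad \ell(v(s_0))\ne0,\qquad\text{and, in case (A), }\ \rho_-(s_0)\ne0 .$$
Indeed, each condition is open and dense. For the last one, $\rho_-$ has nonzero differential in $(b,t)$, by (6) and $\psi(-1)\ne0$.

### Step 4. Continuation along all nearby discs

Since $X_{s_0}(1)=0\in N$, we have $\zeta_+(s_0)=1$ and $\rho_+(s_0)=0$. By (6), $\rho_+$ and $\varepsilon$ are two coordinates of a $C^1$ chart centred at $s_0$. Let $S$ be a small cube in this chart.

By (7), $A_{s_0}(i)\in\omega$. So we may assume $A_s(\overline D)\subset\omega$ for all $s\in S$, with $D$ as in Section 2. In case (A) we may also assume that $\rho_-$ has no zero on $S$.

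The two quadrants $S^\pm=S\cap\{\varepsilon>0,\ \pm\rho_+>0\}$ are connected, and their discs have boundaries in $\omega$.

**Claim 2.** *If $s\in S$, $\varepsilon>0$ and $X_s(\partial\Delta)\subset\Omega$, then $A_s$ is filled.*

*Proof.* If such an $s$ lies on the wall $\rho_+=0$, all nearby discs have boundaries in $\omega$. So by Lemma 1 it suffices to treat the two quadrants.

In case (B), Claim 1 covers both quadrants. In case (A) it covers one of them. Choose $a\in N\cap\Omega$ close to $0$, and a small $\varepsilon>0$. Then $s=(a,\beta_0,t_0,\varepsilon)\in S$ lies on the wall, and $X_s(\partial\Delta)$ meets $N$ only at $a\in\Omega$. Lemma 1, applied to a path through this $s$, covers the other quadrant. ∎

Every $s\in S$ with $\varepsilon\ge0$ is the vertex of a truncated open cone contained in a quadrant. By Lemma 2, **every $s\in S$ with $\varepsilon\ge0$ is regular.**

### Step 5. The wedge

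Apply the implicit function theorem to (9), with $r\le1$ as a continuous parameter. For $(X,\tau,\beta,r)$ in a product of small balls about $(0,\tau_0,\beta_0,1)$, we obtain a continuous map $s=s(X,\tau,\beta,r)\in S$, equal to $s_0$ at the centre. It has $\varepsilon=0$, the given $\beta$, and
$$X_s(r)=X,\qquad\tau_s(r)=\tau .$$
By (8), $A_s(r)=X+ih(X)+iP(r)\tau$.

For small $\mu>0$, let $W=W(U,C)$, where
$$U=\{|X|<\mu\},\qquad C=\{P(r)\tau:\ 1-\mu<r<1,\ |\tau|=|\tau_0|,\ |\tau-\tau_0|<\mu\}.$$
Since $P(r)$ decreases strictly to $0$ near $r=1$, the set $C$ is a truncated open convex cone. Each $z=X+ih(X)+iP(r)\tau\in W$ determines $(X,\tau,r)$ continuously. By Step 4 and Lemma 2(a),
$$z\longmapsto\tilde A_{s(X,\tau,\beta,r)}(r)$$
is a lift of the identity of $W$. It is therefore a holomorphic function $G$ on $W$. As $\beta$ varies with $z$ fixed, we get a lift of a constant map. So $G$ does not depend on $\beta$.

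### Step 6. Boundary values

It remains to show that $G$ tends to $f$ at every point of $\overline U\setminus E$. Fix $\beta_1$, obtained from $\beta_0$ by a small nonzero change of $\operatorname{Re}b_1$.

**Claim 3.** *Let $\mu$ be small, $|X|\le\mu$, $X\notin E$ and $|\tau-\tau_0|\le\mu$. Then for at least one $j\in\{0,1\}$, the parameter $s=s(X,\tau,\beta_j,1)$ satisfies $X_s(\partial\Delta)\cap E=\emptyset$.*

*Proof.* Both curves pass through $X$ at $\zeta=1$. If $X\in N\setminus E$, we are in case (A), and they meet $N$ only at $X$.

Let $X\notin N$, and suppose both curves meet $N$. On $S$ this forces $\rho_+=0$. So they meet $N$ at points $\zeta_+=e^{i\theta_j}$, where $\theta_j\to0$ uniformly as $\mu\to0$. Put $v_j=v(s(0,\tau_0,\beta_j,1))$. Integrating $d\Phi$ along the two arcs gives
$$-\Phi(X)=\theta_0\big(d\Phi(0)v_0+o(1)\big)=\theta_1\big(d\Phi(0)v_1+o(1)\big)\qquad(\mu\to0).$$
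By (10), the vectors $d\Phi(0)v_j\in\mathbb R^2$ have different first coordinates and the same nonzero second coordinate. They are therefore independent. For small $\mu$ this gives $\theta_0=\theta_1=0$. Hence $\Phi(X)=0$, a contradiction. ∎

Now let $z_k\in W$ tend to $X+ih(X)$ with $X\notin E$. After passing to a subsequence, their coordinates $(X_k,\tau_k,r_k)$ converge to some $(X,\tau,1)$. Take $j$ and $s$ from Claim 3.

For $s'\in S$ near $s$ with $\varepsilon\ge0$, the curve $X_{s'}(\partial\Delta)$ misses $E$. Put $u_{s'}=F\circ A_{s'}$ on $\partial\Delta$, reading $F$ as $f$ on $M\setminus E$. By (2), (5) and (7), $u_{s'}(\zeta)$ is jointly continuous.

The value of the germ $\tilde A_{s'}(\zeta)$ at its centre is the Poisson integral of $u_{s'}$ at $\zeta$. For $\varepsilon>0$ this holds because $A_{s'}$ is filled, by Claim 2. For $\varepsilon=0$ it follows by letting $\varepsilon\downarrow0$ and using Lemma 2(a).

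Apply this to $s_k=s(X_k,\tau_k,\beta_j,r_k)\to s$. Then $G(z_k)$ is the Poisson integral of $u_{s_k}$ at $r_k$. Since $u_{s_k}\to u_s$ uniformly and $r_k\to1$,
$$G(z_k)\longrightarrow u_s(1)=f(X).$$
Every such sequence $(z_k)$ has a subsequence with this property. So $G$ and $f$ together are continuous on $W\cup(M\setminus E)$. This proves the Proposition, and with it Theorems 1 and 2. ∎
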